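# DELAY MOMENTS AND TAIL ASYMPTOTICS FOR QUEUES WITH HEAVY-TAILED MULTISERVER JOBS

Claude

*Autonomous unpublished manuscript*

We study a queue with Poisson arrivals in which each job holds several servers, or a bundle of resources, for its whole duration. For arbitrary duration distributions with finite means, and all but finitely many stable arrival rates, we give a necessary and sufficient condition for the first-come first-served (FCFS) waiting time to have a finite moment of any given order. The condition involves the sets of jobs whose continued presence overloads the remaining capacity. A second condition, with a linear program in place of the FCFS throughput, decides whether any nonpreemptive policy that does not know the durations can keep that moment finite. An explicit policy does so whenever this is possible.

For regularly varying durations we find the exact FCFS tail asymptotics outside the exceptional arrival rates, and the tail index at every stable arrival rate.

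**1. Introduction.** Many jobs in computing clusters need several processors at once and keep them until they finish. The multiserver-job queue is the simplest model with this feature. There are $s$ servers, and each job occupies a prescribed number of them for a random duration. Under FCFS, a job that does not fit holds up the jobs behind it, so servers may idle while work is waiting. The model goes back at least to Brill and Green [10], and Harchol-Balter [16] has put its analysis forward as an open problem.

Most known results concern exponential or phase-type durations. They include stability criteria [21] and the FCFS mean response time up to an additive constant [15]. Throughput-optimal nonpreemptive policies have also been constructed [11, 19]. Measured workloads, however, have very heavy tails [24], and then it is not even clear when the mean delay is finite.

For ordinary queues this question has a long history. With one server, the waiting time has a finite moment of order $\gamma$ exactly when the service time has one of order $\gamma+1$ [17]. Scheller-Wolf and Sigman [22] found that less is needed with several servers, and Whitt [26] conjectured how the tail depends on the load. For the $GI/GI/s$ queue with noninteger load $\rho$, the $\gamma$th moment is finite exactly when the minimum of $s-\lfloor\rho\rfloor$ independent residual service times has a finite $\gamma$th moment; see Scheller-Wolf and Vesilo [23] and Foss and Korshunov [13]. Tail bounds are also given in [13]. For two servers, exact asymptotics appear in [12], and the case $\rho=1$ is treated by Blanchet and Murthy [8].

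Much less is known for multiserver jobs. Morozov and Rumyantsev [18] obtained moment results in special cases by comparison with ordinary queues. Baccelli, Olliaro, Ajmone Marsan and Marin [5] placed the FCFS model in the monotone-separable framework of [3, 4]. They deduced the stability threshold, and the sufficiency of the single-server moment condition. That approach controls the time needed to empty the system, which one long job can make large. It does not detect how many long jobs are needed to make another job wait. To our knowledge, no necessary and sufficient condition was available for FCFS or for the best nonpreemptive policy. A basic difficulty is that the comparison systems used for ordinary queues need not preserve the stability region; see the discussion in [5].

Here we obtain both conditions, outside a finite set of critical arrival rates. They follow from two-sided tail bounds that require only finite mean durations. Each class may have its own duration distribution, and the packing constraints are arbitrary. For regularly varying durations we sharpen the FCFS bounds to exact asymptotics, and we determine the tail index at the critical rates too.

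The proofs use several earlier ideas. Serving jobs in batches to obtain a majorant is a technique of Baccelli and Foss [3, 4]. We modify it so that a batch does not wait for its long jobs. Zwart, Borst and Mandjes [27] bounded the tail of a fluid queue by a sum, over minimal overloading sets, of products of single-server tails, and selected the dominant sets by a knapsack problem; see also [9]. Our upper bound has this form. The independence it requires is produced by random coloring, as in [1]. Truncation estimates such as Lemma 7.1 go back to [20].

Section 2 defines the model and Section 3 states the results. Section 4 collects comparison lemmas. The lower and upper bounds are proved in Sections 5 and 6, for FCFS and for general policies together. Section 7 derives the exact asymptotics, and Section 8 treats critical loads.

**2. Model description.** Jobs arrive according to a Poisson process of rate $\lambda$. Job $i$ has arrival time $T_i$, class $\kappa_i\in\{1,\dots,K\}$ and duration $\sigma_i>0$. The pairs $(\kappa_i,\sigma_i)$ are independent copies of $(\kappa,\sigma)$, independent of the arrival times. Class $k$ has probability $p_k>0$, and its durations have tail $\bar F_k$ and mean $\beta_k<\infty$. Put $\rho_k=\lambda p_k\beta_k$ and $\rho=(\rho_1,\dots,\rho_K)$.

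The *configuration* of a set of jobs is the vector $c\in\mathbb Z_+^K$ that counts its members by class. We write $|c|=\sum_kc_k$ and compare vectors coordinatewise. The configuration of the jobs in service must always lie in a finite set $\mathcal C$. This set contains the unit vectors $e_1,\dots,e_K$, and $c\in\mathcal C$ whenever $0\le c\le c'\in\mathcal C$. Let $N=\max_{c\in\mathcal C}|c|$. If class $k$ needs $d_k$ of $s$ servers, then $\mathcal C=\{c:\sum_k c_kd_k\le s\}$. Several types of resources give several such inequalities.

Service is nonpreemptive. Job $i$ is in service during $[S_i,S_i+\sigma_i)$, and its waiting time is $S_i-T_i$. Under FCFS,

$$S_i=\min\Big\{t\ge\max(T_i,S_{i-1}):\ e_{\kappa_i}+\sum_{j<i}e_{\kappa_j}\mathbf 1\{S_j+\sigma_j>t\}\in\mathcal C\Big\}.\tag{2.1}$$

Add a *tagged* job, of independent class, at time $0$. Its FCFS waiting time in a system started empty at time $-t$ increases with $t$ (Lemma 4.1). The limit $W$ is the stationary waiting time.

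A policy is *blind* if its decisions use only past arrival times and classes, the durations of jobs already started, and independent randomization. Thus it may even learn a duration once the job has started. We regard simultaneous starts as made one after another. Given the history at a start, the duration of the chosen job has the distribution of its class. Given this duration as well, the later arrivals form a fresh copy of the input. These are the only two properties of blind policies that we use. FCFS is blind.

A general policy need not have a stationary regime, so we start it empty at time $0$ and put

$$G_t(x)=\frac1{\lambda t}\,\mathbb E\,\#\{i:\ 0<T_i\le t,\ S_i-T_i>x\},\qquad m_\gamma(t)=\int_0^\infty\gamma x^{\gamma-1}G_t(x)\,dx.$$

Then $m_\gamma(t)$ is the $\gamma$th moment of the wait of a typical job arriving by time $t$. Because arrivals are Poisson, $G_t(x)$ is the average over $v\in(0,t]$ of the probability that a job added at time $v$ waits longer than $x$. Under FCFS, therefore, $G_t(x)\to\mathbb P\{W>x\}$.

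For $b\in\mathcal C$, the *reduced system* has the constraint set $\mathcal C_b=\{c\in\mathbb Z_+^K:b+c\in\mathcal C\}$. For a finite list $I$ of jobs, all present at time $0$, let $Z_b(I)$ be the time FCFS needs to complete them in this system. It is infinite if some job never fits. Write $Z_b(n)$ when $I$ consists of $n$ independent jobs. We define two *reduced loads*:

$$\ell_b=\lambda\theta_b,\quad\text{where }\theta_b=\lim_{n\to\infty}\frac{\mathbb EZ_b(n)}n,\qquad\quad \ell_b^*=\inf\Big\{\sum_{c\in\mathcal C_b}t_c:\ t_c\ge0,\ \sum_{c\in\mathcal C_b}t_c\,c\ge\rho\Big\}.$$

The first is the load under FCFS and the second is the load under the best packing. Both are nondecreasing in $b$, and both are infinite if some $e_k\notin\mathcal C_b$. The FCFS stability condition is $\ell_0<1$ [3, 5].

Finally, let $\bar F_k^r(x)=\beta_k^{-1}\int_x^\infty\bar F_k(y)\,dy$ be the residual duration tail. Let $R_b$ be the minimum of $|b|$ independent residual durations, $b_k$ of them of class $k$, so that

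$$P_b(x):=\mathbb P\{R_b>x\}=\prod_k\bar F^r_k(x)^{b_k}.$$

The letter $C$ denotes positive constants that depend only on the model and on parameters already fixed.

**3. Overview of the results.**

3.1. *Intuitive arguments.* Suppose that jobs with configuration $b$ remain in service for a long time. The other jobs then see the reduced system. If it is overloaded, delays grow linearly until one of the long jobs leaves, so they become comparable to $R_b$. This suggests that large delays are governed by the sets of *blocking* configurations

$$\mathcal B=\{b\in\mathcal C:\ell_b>1\},\qquad\mathcal B^*=\{b\in\mathcal C:\ell^*_b>1\}.$$

Both sets contain the maximal elements of $\mathcal C$. A scheduler might try to avoid $\mathcal B^*$. But it must keep starting jobs of every class, and it cannot tell which of them will be long. The theorems below confirm this picture. Put

$$P(x)=\sum_{b\in\mathcal B}P_b(x),\qquad P^*(x)=\sum_{b\in\mathcal B^*}P_b(x).$$

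3.2. *Moments of the waiting time.* The first two theorems hold for arbitrary durations with finite means.

THEOREM 3.1 (FCFS). *Suppose that $\ell_0<1$ and that $\ell_b\ne1$ for all $b\in\mathcal C$. Then, for $x\ge1$,*

$$C^{-1}P(Cx)\le\mathbb P\{W>x\}\le C\sum_{g=1}^\infty e^{-g/C}P(x/g).\tag{3.1}$$

*For every $\gamma>0$,*

$$\mathbb EW^\gamma<\infty\quad\Longleftrightarrow\quad\mathbb ER_b^\gamma<\infty\ \text{ for all }b\in\mathcal B.$$

THEOREM 3.2 (Best blind policy). *Suppose that $\ell_0^*<1$.*

(i) *Every blind policy satisfies $\liminf_{t\to\infty}G_t(x)\ge C^{-1}P^*(Cx)$ for $x\ge1$, with $C$ independent of the policy. If $\mathbb ER_b^\gamma=\infty$ for some $b\in\mathcal B^*$, then $m_\gamma(t)\to\infty$ under every blind policy.*

(ii) *If $\ell^*_b\ne1$ for all $b\in\mathcal C$, the blind policy of Section 6.1 satisfies*

$$\sup_tG_t(x)\le C\sum_{g=1}^\infty e^{-g/C}P^*(x/g),\qquad x\ge1.$$

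*It has $\sup_tm_\gamma(t)<\infty$ for every $\gamma>0$ such that $\mathbb ER_b^\gamma<\infty$ for all $b\in\mathcal B^*$.*

The reduced loads are proportional to $\lambda$, so each theorem excludes only finitely many stable arrival rates. If $P(x)\le CP(2x)$ for all $x$, both bounds in (3.1) are of order $P(x)$. The same holds for $P^*$, and the policy in (ii) then has the best possible tail up to a constant factor.

3.3. *Tail behavior of the waiting time.* The remaining results need regular tails.

ASSUMPTION 3.1. For each $k$, either $\bar F_k$ is regularly varying of index $-\alpha_k<-1$, or $\bar F_k$ decays faster than every power, in which case we set $\alpha_k=\infty$.

Put $\mu_b=\sum_kb_k(\alpha_k-1)$, with $0\cdot\infty=0$, and $\mu=\min_{b\in\mathcal B}\mu_b$. By Karamata's theorem [7], $\bar F_k(x)\sim(\alpha_k-1)\beta_k\bar F^r_k(x)/x$ when $\alpha_k<\infty$. Hence $P_b$ is regularly varying of index $-\mu_b$ when $\mu_b<\infty$. Let $\mathcal D=\{b\in\mathcal B:\mu_b=\mu\}$.

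Given $b$, list the classes of its $m=|b|$ jobs as $k_1,\dots,k_m$ and put $a_i=\alpha_{k_i}$. For $r\in\mathbb R^m$ and $t\ge0$, define

$$c_r(t)=\sum_{i=1}^me_{k_i}\mathbf 1\{r_i>t\},\qquad f_r(t)=\int_0^t\Big(1-\frac1{\ell_{c_r(v)}}\Big)dv.$$

The function $f_r$ is concave and piecewise linear. It describes the backlog created by long jobs with remaining durations $r_i$. Let $\tau_b(r)$ be the length of the interval $\{t\ge0:f_r(t)>1\}$.

THEOREM 3.3 (Exact asymptotics). *Suppose that Assumption 3.1 and the hypotheses of Theorem 3.1 hold, and that $\mu<\infty$. Then*

$$\mathbb P\{W>x\}\sim\sum_{b\in\mathcal D}\Gamma_bP_b(x),\qquad x\to\infty,$$

*where*

$$\Gamma_b=\Big(\prod_k\frac{\rho_k^{b_k}}{b_k!}\Big)\int_{(0,\infty)^m}\tau_b(r)\Big(\sum_{i=1}^m\frac{a_i}{r_i}\Big)\prod_{i=1}^m(a_i-1)r_i^{-a_i}\,dr\in(0,\infty).$$

If $\ell_b=1$, long jobs with configuration $b$ remove the drift without reversing it. Delay then builds up through the fluctuations of the other jobs. Put $\alpha_*=\min_k\alpha_k$ and $\alpha=\min(\alpha_*,2)$.

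THEOREM 3.4 (Tail index at every stable load). *Suppose that Assumption 3.1 holds and $\ell_0<1$. Then, with $\min\varnothing=\infty$,*

$$\lim_{x\to\infty}\frac{-\log\mathbb P\{W>x\}}{\log x}=\hat\mu:=\min\Big\{\mu,\ \alpha\min_{b:\,\ell_b=1}\mu_b\Big\}.$$

For the $M/G/s$ queue, the criterion in Theorem 3.1 reduces to that of [13, 23]. For the $M/G/2$ queue, Theorems 3.3 and 3.4 are contained in the results of [8, 12].

3.4. *Knapsack formulation for multiserver jobs.* Let class $k$ need $d_k$ of $s$ servers, and assume that no reduced load equals $1$. Let $s_0$ be the least number of servers with which the FCFS load would be below $1$. A configuration is blocking exactly when it occupies more than the $s-s_0$ spare servers. Therefore

$$\mu=\min\Big\{\sum_kb_k(\alpha_k-1):\ b\in\mathbb Z_+^K,\ \sum_kb_kd_k>s-s_0\Big\}.$$

Minimal solutions lie in $\mathcal C$ because $s_0\ge\max_kd_k$. The best index over blind policies is given by the same formula, with $s_0$ defined through the best packing.

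For example, suppose that some class needs all the servers, however rare that class is. Then every $e_k$ lies in $\mathcal B^*$. At any positive arrival rate, no blind policy has bounded mean delay unless all durations have finite variance.

FCFS can also be strictly worse than the best policy while it is stable. Take $s=3$ and $d=(1,2)$. Let class 1 be Pareto with $3/2<\alpha_1<2$, and let class 2 be bounded. With two servers, FCFS runs a class 1 job alone whenever both its neighbors are of class 2. Hence

$$\ell_{e_1}\ge\rho_2+\rho_1(1+p_2^2)/2>\rho_2+\rho_1/2=\ell^*_{e_1}.$$

Also $\ell_0<\ell_{e_1}$, by Lemma 8.1. For $\lambda$ slightly above $1/\theta_{e_1}$, FCFS is thus stable with tail index $\alpha_1-1$ and infinite mean delay. The policy of Theorem 3.2 has index $2(\alpha_1-1)$ and bounded mean delay.

**4. Preliminary results.**

4.1. *Sample-path comparisons.* Call a schedule for a finite list of jobs *ordered* if it is feasible, respects arrival times and starts the jobs in list order.

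LEMMA 4.1. *FCFS starts every job no later than any ordered schedule does.*

PROOF. Let $S'$ be ordered, and suppose that $S_j\le S'_j$ for $j<i$. Every job $j<i$ with $S_j+\sigma_j>S'_i$ is in service at time $S'_i$ under $S'$. So $t=S_i'$ is admissible in (2.1). $\square$

Thus FCFS start times can only increase if jobs are inserted, durations are increased or the constraint set is reduced. Let $Y_b(I)$ be the start time of the last job in the schedule defining $Z_b(I)$. Both quantities are $0$ for the empty list. For a concatenation $II'$ of two lists, Lemma 4.1 gives

$$Z_b(II')\le Z_b(I)+Z_b(I'),\qquad Y_b(II')\ge Y_b(I)+Y_b(I').\tag{4.1}$$

We also have

$$Y_b(I)\le Z_b(I)\le Y_b(I)+\max_{i\in I}\sigma_i.\tag{4.2}$$

A *block* is a list of consecutive jobs.

LEMMA 4.2. *Let $I$ be a block in the FCFS queue.*

(i) *If all jobs of $I$ start in $[t,t']$, and other jobs with configuration $b$ are in service throughout $[t,t']$, then $Y_b(I)\le t'-t$.*

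(ii) *Suppose that each job of $I$ arrives by time $t$ or by the start of its predecessor. Suppose also that all earlier jobs have started by time $t$, and that those still in service have configuration at most $b$. Then $I$ is completed by time $t+Z_b(I)$.*

PROOF. Feasibility needs to be checked only at start times. So in (i) the actual schedule of $I$ is feasible for $\mathcal C_b$, and Lemma 4.1 applies. In (ii), replacing $T_i$ by $\min(T_i,t)$ for $i\in I$ does not change (2.1). Serving $I$ in the reduced system from time $t$ onward then gives an ordered schedule. $\square$

4.2. *The saturated system.*

LEMMA 4.3. *Consider a sequence of independent jobs. If $\mathcal C_b$ contains every $e_k$, then $0<\theta_b<\infty$ and $\mathbb EY_b(n)\le n\theta_b\le\mathbb EZ_b(n)$. Moreover, almost surely, $Y_b(I)$ and $Z_b(I)$ both equal $\theta_b|I|+o(n)$, uniformly over blocks $I\subseteq\{1,\dots,n\}$. Otherwise $\theta_b=\infty$, and the longest such block with $Y_b(I)<\infty$ has length $o(n)$ almost surely.*

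PROOF. In the first case, $N^{-1}\sum_{i\in I}\sigma_i\le Z_b(I)\le\sum_{i\in I}\sigma_i$. By (4.1), $\mathbb EZ_b(n)$ is subadditive and $\mathbb EY_b(n)$ is superadditive. Their difference is $o(n)$ by (4.2). This proves the first assertion.

Now cut the sequence into pieces of a fixed length $l$. Then $Z_b(I)$ is at most the sum of $Z_b$ over the pieces that meet $I$. Likewise $Y_b(I)$ is at least the sum of $Y_b$ over the pieces inside $I$. Apply the strong law to these two i.i.d. sequences and let $l\to\infty$.

In the second case, the gaps between successive jobs that do not fit are i.i.d. geometric variables. $\square$

**5. Lower bounds.** Throughout this section, $b\neq0$ and one of the following holds: the policy is FCFS and $b\in\mathcal B$, or the policy is blind and $b\in\mathcal B^*$. Fix $x\ge1$ and call a job *late* if it waits longer than $x$. Let $\Lambda(J)$ be the number of late jobs arriving in a time interval $J$.

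LEMMA 5.1. *There is a constant $C_0\ge4$ with the following property. Condition on the history at a start time $S$, including the duration of the job just started. Suppose that jobs already started, with configuration $b$, remain in service throughout $J=[S,S+L)$. If $L$ is determined by this history and $L\ge C_0x$, then $\mathbb E\Lambda(J)\ge L/C_0$.*

PROOF. First consider FCFS. Let $S+t_n$ be the $n$th arrival time after $S$. By Lemma 4.2(i), this job starts no earlier than $S+\min\{L,Y_b(n)\}$. Take $\lambda L/8\le n\le\lambda L/4$ with $L$ large. Since $\theta_b>1/\lambda$, Lemma 4.3 shows that $t_n\le L/2$ and $Y_b(n)-t_n\ge L/C$ with probability at least $1/2$. The job is then late if $C_0$ is large. Sum over $n$.

Next let $b\in\mathcal B^*$. By linear programming duality, there is a vector $w\ge0$ with $w\cdot c\le1$ for all $c\in\mathcal C_b$ and $w\cdot\rho>1$. Choose $u$ and $\delta>0$ with $\lambda\mathbb E[w_\kappa\sigma;\sigma\le u]\ge1+2\delta$. Consider the jobs of duration at most $u$ that arrive in $(S,S+L-x-u)$. For large $C_0$, the sum of their weights $w_{\kappa_i}\sigma_i$ has mean at least $(1+\delta)L$. Those that are not late are served entirely within $J$, subject to $\mathcal C_b$, so their weights sum to at most $L$. Hence $\mathbb E\Lambda(J)\ge\delta L/(u\max_kw_k)$. $\square$

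We next show that a policy cannot profit from avoiding this situation.

PROPOSITION 5.1. $\ \liminf_{t\to\infty}G_t(x)\ge C^{-1}P_b(Cx)$.

PROOF. Let $m=|b|$, $y=2^mC_0x$ and $t\ge y$. List the classes of $b$ in some order $k_1,\dots,k_m$. Put $J_0=[0,t)$ and $z_0=t$. A *chain of length $j$* is a sequence of jobs $i_1,\dots,i_j$, started in this order, such that for $1\le h\le j$:

- job $i_h$ has class $k_h$ and duration $z_h\in[y,z_{h-1}]$;
- it starts in the first half of $J_{h-1}$, where $J_h=[S_{i_h},S_{i_h}+2^{-h}z_h)$.

The intervals $J_h$ are nested, so all jobs of the chain are in service throughout $J_j$. Let $X_h$ be independent durations of class $k_h$. Put $\Phi_m=1$ and

$$\Phi_j(z)=\mathbb E[X_{j+1}\cdots X_m;\ z\ge X_{j+1}\ge\dots\ge X_m\ge y],\qquad j<m.$$

These functions are bounded by a constant independent of $x$. We claim that, given the history when a chain of length $j$ is formed,

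$$\mathbb E\Lambda(J_j)\ge C^{-1}|J_j|\,\Phi_j(z_j).\tag{5.1}$$

For $j=m$ this is Lemma 5.1. Assume (5.1) for $j+1$ and fix a chain of length $j$. Let $\nu$ count the jobs of class $k_{j+1}$ started subsequently in the first half of $J_j$. Since $|J_j|\ge4x$, a job of this class arriving in the first quarter of $J_j$ is either late or counted by $\nu$. Therefore

$$\mathbb E\nu+\mathbb E\Lambda(J_j)\ge\lambda p_{k_{j+1}}|J_j|/4.\tag{5.2}$$

A job counted by $\nu$ extends the chain if its duration lies in $[y,z_j]$. The intervals $J_{j+1}$ of these extensions lie in $J_j$. They cover each instant at most $N$ times, because the extending job is in service throughout its interval. The induction hypothesis and blindness give

$$N\,\mathbb E\Lambda(J_j)\ge C^{-1}\,\mathbb E\nu\ \mathbb E[X_{j+1}\Phi_{j+1}(X_{j+1});\ y\le X_{j+1}\le z_j]=C^{-1}\Phi_j(z_j)\,\mathbb E\nu.$$

As $\Phi_j$ is bounded, we also have $\mathbb E\Lambda(J_j)\ge C^{-1}\Phi_j(z_j)\,\mathbb E\Lambda(J_j)$. Adding these two inequalities and using (5.2) proves (5.1).

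For $j=0$ we obtain $G_t(x)\ge C^{-1}\Phi_0(t)$. Sum this over the $m!$ orders and let $t\to\infty$. The result is

$$\liminf_{t\to\infty}G_t(x)\ge C^{-1}\prod_{h=1}^m\mathbb E[X_h;X_h\ge y].$$

Finally, $\mathbb E[X_h;X_h\ge y]\ge\beta_{k_h}\bar F^r_{k_h}(y)$. $\square$

Summing over $b$ gives the lower bound in (3.1), at every stable load. It also gives Theorem 3.2(i), whose moment statement follows from Fatou's lemma.

**6. Upper bounds.** We again treat two cases together. In the FCFS case let $\mathcal N=\{b\in\mathcal C:\ell_b<1\}$. For Theorem 3.2 let $\mathcal N=\{b\in\mathcal C:\ell^*_b<1\}$. In either case $0\in\mathcal N$, and every class fits in $\mathcal C_b$ when $b\in\mathcal N$. Let $\mathcal M$ be the set of minimal elements of $\mathcal C\setminus\mathcal N$. Reduced loads equal to $1$ are allowed until the end of the section.

6.1. *Scheduling in rounds.* A *batch* consists of the arrivals in an interval of length $H$. For each $b\in\mathcal N$ we specify a blind rule that serves a batch within $\mathcal C_b$. Its completion time is denoted by $\tilde Z_b$.

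In the FCFS case, the rule is FCFS. In the other case, take an optimal solution $(t_c)$ of the program defining $\ell_b^*$, and put $\rho'=\sum_ct_c\,c\ge\rho$. Give each configuration $c$ a set of $c_k$ lanes for class $k$. Assign to each of these lanes a fraction $t_c/\rho'_k$ of the class $k$ jobs in the batch, up to rounding and without regard to durations. Process the configurations one after another. The lanes of a configuration run in parallel, each serving its jobs back to back.

Both rules keep some job in service until the batch is finished. So $\tilde Z_b$ is at most the total duration of the batch, and the variables $\tilde Z_b/H$, $H\ge1$, are uniformly integrable. As $H\to\infty$, the ratio $\tilde Z_b/H$ is at most $\ell_b+o(1)$ or $\ell_b^*+o(1)$, respectively, by Lemma 4.3 or the law of large numbers. We may therefore fix $H$ and $\delta>0$ such that

$$\mathbb E\max\Big\{H/2,\ \max_{b\in\mathcal N}\tilde Z_b\Big\}\le H-3\delta.\tag{6.1}$$

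Let $u$ be a large threshold, to be chosen below. A job is *long* if its duration exceeds $u$. A job in service is *old* once it has been served for $u$ time units. Batch $j$ consists of the arrivals in $((j-1)H,jH]$. It is served in round $j$, which begins at time $jH$ or at the end of round $j-1$, whichever is later. The round runs as follows.

1. Wait until the configuration $b$ of the old jobs lies in $\mathcal N$. Then apply the rule for $b$ to the batch.
2. If a job of the batch becomes old, abandon the rule. Start the remaining jobs in order of arrival, each as soon as it fits.
3. End the round as soon as it has lasted at least $H/2$ and every job of the batch is finished or old.

Only old jobs are in service between rounds, so the policy is feasible. It is also blind. In the FCFS case it produces an ordered schedule, whose start times dominate those of FCFS by Lemma 4.1.

Call an instant *blocked* if the configuration of the old jobs is not in $\mathcal N$. If batch $j$ has no long job, let $\xi_j$ be the maximum in (6.1). Otherwise let $\xi_j=H/2+\sum\min(\sigma_i,u)$, summed over the batch.

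The unblocked time in round $j$ is at most $\xi_j$. This is immediate if the batch has no long job. Otherwise, consider an unblocked instant before all jobs of the batch are finished or old. Some job of the batch that is not yet old must then be in service, since every class fits beside a configuration in $\mathcal N$.

By dominated convergence, $\mathbb E\xi_j\le H-2\delta$ for all large $u$. Also, $\xi_j$ is at most $H/2$ plus $u$ times the batch size, so it has all exponential moments.

6.2. *Reduction to independent single-server queues.* Start the system empty at a negative multiple of $H$, and add a tagged job to batch $0$. Its own duration does not affect its waiting time, so we set that duration to $u$. All bounds below are uniform in the initial time and in the position of the tagged job within its batch. Using the input on the whole negative half-line, put

$$U=\sup_{n\ge1}\sum_{j=1-n}^0(\xi_j-H+\delta).$$

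Chernoff's bound, summed over $n$, gives $\mathbb P\{U>x\}\le Ce^{-x/C}$.

Let $n\ge1$ be minimal such that round $1-n$ begins at time $t_0=(1-n)H$. Rounds $1-n,\dots,0$ follow one another without gaps. Let $L$ be their total length. Then $L\ge nH/2$ and $L\ge(n-1)H$, and the tagged job waits at most $L+H$.

For $b\in\mathcal M$, introduce $|b|$ colors, $b_k$ of them reserved for class $k$. A *$b$-coloring* gives each long job of a class $k$ with $b_k>0$ one of the colors of its class, independently and uniformly. Let $A_\chi(t)$ be the total duration of the jobs of color $\chi$ that arrive in $(-t,0]$. Define

$$q=N^{-N},\qquad\eta=\frac{q\delta}{32H|\mathcal M|},\qquad V_\chi=\sup_{t\ge0}\{A_\chi(t)-\eta t\}.$$

The constant $\eta$ does not depend on $u$. We now fix $u$ so large that, in addition,

$$\lambda\,\mathbb E[\sigma;\sigma>u]\le\eta/4.\tag{6.2}$$

LEMMA 6.1. *Fix an input for which $L>(2H/\delta)(H+U)$. Then there is $b\in\mathcal M$ such that, with probability at least $q/2$ over the $b$-coloring, $V_\chi\ge4\eta L$ for every color $\chi$.*

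PROOF. The unblocked time in $[t_0,t_0+L)$ is at most $n(H-\delta)+U$. Since $nH\le L+H$, the blocked time is at least

$$\delta L/H-H-U\ge\delta L/(2H).$$

Hence, for some $b\in\mathcal M$, the configuration of the old jobs is at least $b$ for a total time $D\ge\delta L/(2H|\mathcal M|)$.

At each such instant, all colors are in service with probability at least $q$. The total length of those instants at which this happens lies in $[0,D]$ and has mean at least $qD$. With probability at least $q/2$ it is therefore at least $qD/2\ge8\eta L$. Assume this, and fix a color $\chi$.

Let $n'\ge n$ be minimal such that all jobs of color $\chi$ served during $[t_0,t_0+L)$ belong to batches $1-n',\dots,0$. Put $g=(n'-n-1)^+$. If $g>0$, one of these jobs was also in service during $g$ complete rounds before $t_0$. Thus

$$A_\chi(n'H)\ge8\eta L+gH/2,\qquad n'H\le(n+1)H+gH\le4L+gH.$$

Since $\eta\le1/2$, we get $A_\chi(n'H)-\eta n'H\ge4\eta L$. $\square$

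PROPOSITION 6.1. *For $x>0$,*

$$\mathbb P\{L>x\}\le C\sum_{b\in\mathcal M}\sum_{g=1}^\infty e^{-g/C}P_b(x/g).$$

PROOF. Different colors have independent Poisson arrival processes, so the $V_\chi$ are independent. If $\chi$ belongs to class $k$, then $V_\chi\le V_k$, where $V_k$ is the same supremum formed with all long jobs of class $k$. Lemma 6.1 gives

$$\mathbb P\{L>x\}\le Ce^{-x/C}+\frac2q\sum_{b\in\mathcal M}\prod_k\mathbb P\{V_k>4\eta x\}^{b_k}.\tag{6.3}$$

The variable $V_k$ is the stationary workload of an $M/G/1$ queue, whose load $\varrho$ is at most $1/4$ by (6.2). By the Pollaczek–Khinchine formula [2], it is a sum of $g$ independent residual service times with probability $(1-\varrho)\varrho^g$. Each summand has tail at most $C\bar F_k^r$. Consequently,

$$\mathbb P\{V_k>x\}\le C\sum_{g\ge1}g\,4^{-g}\bar F^r_k(x/g).$$

Multiply these bounds, and in each argument replace the summation index by the largest of the indices. The product in (6.3) is then at most $C\sum_g2^{-g}P_b(4\eta x/g)$. Replacing $g$ by a fixed integer multiple removes the factor $4\eta$.

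The exponential term in (6.3) is absorbed by a term with $g$ of order $1+x$, because $P_b$ is positive near $0$. $\square$

PROOF OF THEOREMS 3.1 AND 3.2(ii). If no reduced load equals $1$, then $\mathcal M\subseteq\mathcal B$ or $\mathcal M\subseteq\mathcal B^*$, respectively. The tagged job waits at most $L+H\le3L$. Proposition 6.1 gives both upper bounds, on letting the initial time tend to $-\infty$ for FCFS and averaging over the arrival time for $G_t$. The lower bound in (3.1) was proved in Section 5. The moment statements follow from

$$\int_0^\infty\gamma x^{\gamma-1}P_b(x/g)\,dx=g^\gamma\,\mathbb ER_b^\gamma.\qquad\square$$

**7. Exact tail asymptotics.** From now on the policy is FCFS and Assumption 3.1 holds. The objects $\mathcal N$, $\mathcal M$ and $L$ are those of the FCFS case in Section 6.

7.1. *Big jobs.* Fix $\varepsilon\in(0,1/8]$. An untagged job arriving at time $-s<0$ is *$x$-big* if its duration exceeds $\varepsilon(x+s)$. Let $B(x)$ be the configuration of all $x$-big jobs. Its coordinates are independent Poisson variables with means $\rho_k\bar F_k^r(\varepsilon x)/\varepsilon$. In particular, for every $b\in\mathbb Z_+^K$,

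$$\mathbb P\{B(x)\ge b\}\le CP_b(\varepsilon x).\tag{7.1}$$

The other jobs are independent of the big ones. Their law is that of the input conditioned on $B(x)=0$, an event whose probability tends to $1$. The next lemma allows reduced loads equal to $1$.

LEMMA 7.1. *For every $p>0$ and all sufficiently small $\varepsilon$, uniformly in the initial time,*

$$\mathbb P\{L\ge x/2,\text{ and no }b\in\mathcal M\text{ satisfies }B(x)\ge b\}=O(x^{-p}).$$

PROOF. Outside an event of exponentially small probability, Lemma 6.1 provides $b\in\mathcal M$ and a coloring with $V_\chi\ge2\eta x$ for all $\chi$. If $B(x)\ge b$ fails, some color is given to no big job.

Let $A'(t)$ be the total duration of the long jobs arriving in $(-t,0]$ that are not big. It follows that $A'(t)\ge\eta(t+x)$ for some $t$. Hence $A'(y)\ge\eta y/2$ for some $y=2^jx$ with $j\ge1$.

The variable $A'(y)$ is compound Poisson, with jumps at most $h=2\varepsilon y$ and mean at most $\eta y/4$. Choose $\zeta\in(0,1)$ with $\mathbb E\sigma^{1+\zeta}<\infty$. Then its variance is at most $v=Cy^{2-\zeta}$. By Bennett's inequality [6], such a variable exceeds its mean by $z$ or more with probability at most $(ev/(hz))^{z/h}$. Thus

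$$\mathbb P\{A'(y)\ge\eta y/2\}\le(Cy^{-\zeta}/\varepsilon)^{\eta/(8\varepsilon)}.$$

Take $\varepsilon\le\zeta\eta/(8p)$ and sum over $j$. $\square$

7.2. *The queue in the presence of big jobs.* Assume for the rest of this section that no $\ell_b$ equals $1$. Fix $b\in\mathcal M$, with classes $k_1,\dots,k_m$. For $(s,z)\in(0,\infty)^{2m}$ put

$$s_*=\min_is_i,\qquad r_i=z_i-s_i+s_*.$$

LEMMA 7.2. *Let $(s^x,z^x)\to(s,z)$ as $x\to\infty$. Add to the Poisson input $m$ extra jobs, with classes $k_i$, arrival times $-xs_i^x$ and durations $xz^x_i$. Then $\mathbb P\{W>x\}$ tends to $1$ if $f_r(1+s_*)>1$, and to $0$ if $f_r(1+s_*)<1$.*

PROOF. Error terms $o(x)$ are meant in probability. Fix $M>\max_is_i$. We first remove the jobs that arrive before $-Mx$.

As the initial time recedes, the start times of these jobs increase. They stay below $-Mx+W'$, where $W'$ is a copy of the stationary waiting time. At most $N$ of their limiting completion times can exceed this bound. So all these jobs finish by time $-Mx+\Theta$, where $\Theta\ge0$ is finite and its law does not depend on $x$. By Lemma 4.1, removing them changes $W$ by at most $\Theta$. We therefore start empty at $-Mx$, and let arrivals continue until $2x$.

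Let $Q(t)$ be the number of waiting jobs, $D(t)$ the number started, and $c(t)$ the configuration of the extra jobs in service. We claim that, uniformly in $-Mx\le t<t'\le2x$,

$$D(t')-D(t)\le\int_t^{t'}\frac{dv}{\theta_{c(v)}}+o(x),\tag{7.2}$$

with equality if $Q>0$ throughout $[t,t']$.

The extra jobs start or finish at no more than $2m$ instants, and at most $N$ jobs start at any instant. So it suffices to consider an interval that contains none of these instants. Let $c$ be the value of $c(\cdot)$ there, and $I$ the block of jobs started in $(t,t']$. Lemmas 4.2(i) and 4.3 give (7.2). They also give equality when $\theta_c=\infty$.

Suppose that $\theta_c<\infty$ and $Q>0$ on $[t,t']$. Let $h=o(x)$ be the largest duration of a job that is not extra. By Lemma 4.2(ii), applied at time $t+h$, the block $I$ is finished by time $t+h+Z_c(I)$. The next job would then fit, yet it is still waiting at time $t'$. Hence $t'-t\le h+Z_c(I)=\theta_c|I|+o(x)$. This proves the claim.

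Apply (7.2), and use the equality from the last time the queue was empty. Uniformly in $t'$, we obtain

$$Q(t')=\lambda\sup_{-Mx\le t\le t'}\int_t^{t'}\Big(1-\frac1{\ell_{c(v)}}\Big)dv+o(x).\tag{7.3}$$

Since $b$ is minimal, the integrand is below a negative constant unless all extra jobs are in service. So $Q=o(x)$ until the last extra job starts. The equality in (7.2) then shows that each extra job waits only $o(x)$.

It follows that $c(xv)\to c_r(v+s_*)$ for almost every $v\in(-s_*,2)$. Since $f_r$ is concave, (7.3) yields

$$Q(wx)/(\lambda x)\to f_r(w+s_*)^+,\qquad0<w<2.$$

The tagged job is still waiting at time $wx$ exactly when $Q(wx)$ exceeds the number of arrivals in $(0,wx]$, which is $\lambda wx+o(x)$. Taking $w$ close to $1$, which also absorbs $\Theta$, completes the proof. $\square$

7.3. *Proof of Theorem 3.3.* The function $P$ is regularly varying of index $-\mu$, and $\mathcal D\subseteq\mathcal M$. For large $x$, a wait longer than $x$ implies $L\ge x/2$. Apply Lemma 7.1 with $p>\mu$. Apply (7.1) to the elements of $\mathcal M\setminus\mathcal D$, and to the vectors $b+e_k$ with $b\in\mathcal D$. This gives

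$$\mathbb P\{W>x\}=\sum_{b\in\mathcal D}\mathbb P\{W>x,\ B(x)=b\}+o(P(x)).\tag{7.4}$$

Fix $b\in\mathcal D$ and let $E=\{(s,z):f_r(1+s_*)>1\}$. The set on which $f_r(1+s_*)=1$ is Lebesgue null. Indeed, a common shift of the $s_i$ leaves $r$ unchanged, and $f_r$ has no zero slope.

Put $d=\min_{c\in\mathcal N}(1/\ell_c-1)>0$ and $r_*=\min_ir_i$. On $E$ we have $r_*>0$ and $f_r(t)\le r_*-d(t-r_*)^+$. Hence $1+s_*<r_*(1+1/d)$, and so

$$z_i=r_i+s_i-s_*>\frac d{1+d}\,(1+s_i).$$

Taking $\varepsilon<d/(1+d)$, we see that $E$ lies in the region where all $m$ jobs are big.

Describe a big job of class $k$ by its arrival time $-xs$ and its duration $xz$. Divide the intensity measure of these points by $\rho_k\bar F^r_k(x)$. By Karamata's theorem, the result converges vaguely on $\{z>\varepsilon(1+s)\}$ to

$$\nu_k(ds,dz)=\alpha_k(\alpha_k-1)z^{-\alpha_k-1}\,ds\,dz.$$

The total masses converge to $\varepsilon^{-\alpha_k}$, which is the $\nu_k$-mass of this region. So the convergence is weak.

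Given $B(x)=b$, the big jobs are independent, with these measures normalized as their laws. The other jobs may be replaced by the unrestricted input, at a cost $o(1)$ in total variation. Lemma 7.2 and the extended continuous mapping theorem give

$$\frac{\mathbb P\{W>x,\ B(x)=b\}}{P_b(x)}\to\Big(\prod_k\frac{\rho_k^{b_k}}{b_k!}\Big)(\nu_{k_1}\otimes\dots\otimes\nu_{k_m})(E)<\infty.$$

To compute this measure, split $E$ according to the index $j$ with $s_j=s_*$. Use the coordinates $s_*$, $r$ and $s_i-s_*$ for $i\ne j$.

- For $i\ne j$, integration over $s_i-s_*$ leaves the density $(a_i-1)r_i^{-a_i}$.
- Job $j$ contributes the density $a_j(a_j-1)r_j^{-a_j-1}$.
- Integration over $s_*$ gives $\tau_b(r)$, because $f_r(t)>1$ implies $t>1$.

Summing over $j$ shows that the limit is $\Gamma_b$. It is positive, since $\tau_b(r)>0$ when all $r_i$ are large. Together with (7.4), this proves the theorem. $\square$

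**8. Critical loads.** The proof of Theorem 3.4 requires two further properties of the saturated system.

8.1. *Strict monotonicity and fluctuations.*

LEMMA 8.1. *If $\theta_b<\infty$, then $\theta_{b+e_k}>\theta_b$ for every $k$.*

PROOF. Put $b'=b+e_k$, and let $m$ be the largest integer with $me_k\in\mathcal C_b$. We may assume that $\theta_{b'}<\infty$, so $m\ge2$. For a two-sided sequence of independent jobs, let

$$\Delta_i=\sup_{j\le i}\{\sigma_j-Y_0(j,\dots,i)\}.$$

This is almost surely finite. Indeed, as $j\to-\infty$ we have $\sigma_j=o(|j|)$, while $Y_0(j,\dots,i)$ grows at least linearly, by (4.1) and the strong law. Every block $I$ ending with job $i$ satisfies $Z_b(I)\le Y_b(I)+\Delta_i$. Choose $a$ with $\mathbb P\{\Delta_0\le a\}>0$.

Choose an interval $[z,z']$, with $z>0$ and $z'/m<z/(m-1)$, that has positive probability for a class $k$ duration. If $I$ consists of $l$ class $k$ jobs with durations in this interval, then

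$$Y_{b'}(I)-Z_b(I)\ge\Big(\frac l{m-1}-1\Big)z-\Big(\frac lm+1\Big)z'.$$

Fix $l$ so that the right-hand side is at least $a+1$. Cut the jobs $1,\dots,nl$ into $n$ blocks of length $l$. Call one of them *good* if it has the above form and $\Delta_i\le a$ for the job $i$ preceding it. Each is good with the same probability $\pi>0$.

Apply (4.1) to the good blocks and the stretches between them. A stretch that precedes a good block has $Z_b\le Y_{b'}+a$. The final stretch is covered by (4.2). Hence

$$Y_{b'}(nl)-Z_b(nl)\ge\#\{\text{good blocks}\}-\max_{1\le i\le nl}\sigma_i.$$

Taking expectations and letting $n\to\infty$ gives $\theta_{b'}-\theta_b\ge\pi/l$. $\square$

Let $Z_b^h$ denote $Z_b$ computed with the durations $\sigma_i\wedge h$.

LEMMA 8.2. *Suppose that $\theta_b<\infty$.*

(i) *If $1<p\le2$ and $\mathbb E\sigma^p<\infty$, then $\mathbb E|Y_b(n)-n\theta_b|^p\le Cn$.*

(ii) *For $h\ge1$ and $y>0$,*

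$$\mathbb P\{Z^h_b(n)>n\theta_b+h+y\}\le\exp\Big(-\frac{y^2}{C(n\,\mathbb E(\sigma\wedge h)^2+hy)}\Big).$$

PROOF. Lengthening one job by $v$ increases $Z_b$ by at most $v$. To see this, postpone by $v$ all starts at or after its former completion time. The result is an ordered schedule.

Fix the first $j-1$ jobs. Let $\varphi(k,z)$ be the conditional mean of $Z_b(n)$ when job $j$ has class $k$ and duration $z$. Let $\varphi_0$ be the conditional mean when job $j$ is deleted. Then $\varphi\ge\varphi_0$. Deleting job $j$ has the same effect in law as deleting job $n$, so (4.1) gives $\mathbb E\varphi(\kappa,\sigma)\le\varphi_0+\mathbb E\sigma$. With the first observation, this yields

$$0\le\varphi(k,z)-\varphi_0\le z+\mathbb E\sigma/p_k.$$

Thus the $j$th increment $M_j$ of the Doob martingale of $Z_b(n)$ satisfies $|M_j|\le\sigma_j+C$. For $Z_b^h(n)$, the same argument gives $|M_j|\le(\sigma_j\wedge h)+C$.

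The von Bahr–Esseen inequality [25] states that $\mathbb E|\sum_jM_j|^p\le2\sum_j\mathbb E|M_j|^p$. Combine it with (4.2), Lemma 4.3 and $\mathbb E\max_{i\le n}\sigma_i^p\le Cn$ to obtain (i).

Freedman's inequality [14] applies to a martingale with increments at most $h'$ in absolute value and conditional variances summing to at most $v$. Such a martingale exceeds its mean by $y$ with probability at most $\exp(-y^2/(2v+2h'y))$. Since $\mathbb EZ_b^h(n)\le\mathbb EY_b(n)+h\le n\theta_b+h$, this gives (ii). $\square$

8.2. *Proof of Theorem 3.4.*

(Lower bound on the tail.) Proposition 5.1 accounts for the term $\mu$. Fix $b$ with $\ell_b=1$ and $\mu_b<\infty$, and let $t\ge x$. Consider the event that, for every $k$, at least $b_k$ jobs of class $k$ satisfy $T_i<-t$ and $T_i+\sigma_i>2x$. The numbers of such jobs are Poisson with means $\rho_k\bar F^r_k(t+2x)$. So the event has probability $t^{-\mu_b+o(1)}$.

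This event is independent of the list $I$ of arrivals in $(-t,0)$. If it occurs and $W\le x$, then $Y_b(I)\le t+x$ by Lemma 4.2(i). Thus

$$\mathbb P\{W>x\}\ge t^{-\mu_b+o(1)}\,\mathbb P\{Y_b(I)>t+x\}.\tag{8.1}$$

If $\alpha_*>2$, take $t=x^2$ and $n=\lceil\lambda t+C_1x\rceil$. For large $C_1$, Lemma 8.2(i) with $p=2$ shows that $Y_b(n)>t+x$ with probability at least $1/2$. The independent event $|I|\ge n$ has probability bounded away from $0$, by the central limit theorem. So (8.1) is at least $x^{-2\mu_b+o(1)}$.

If $\alpha_*=\alpha_k\le2$, take $t=x^{\alpha-\zeta}$ with $0<\zeta<\alpha-1$. By Lemmas 8.1 and 4.3, we can choose $n=\lceil C_1x\rceil$ so that $Y_{b+e_k}(n)\ge n\theta_b+2x$ with probability tending to $1$. Choose $C_2$ with $C_2x\ge n\theta_b+2x$.

With probability $x^{-\zeta+o(1)}$, exactly one class $k$ job of duration above $C_2x$ arrives in $(-t,-t/2)$. Given this, the other jobs form the unrestricted input, up to $o(1)$ in total variation. Split the other jobs of $I$ into those before this job, the next $n$, and the rest. Call these lists $I_1,I_2,I_3$. By (4.1) and Lemma 4.2(i), applied in the reduced system,

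$$Y_b(I)\ge Y_b(I_1)+\min\{C_2x,\,Y_{b+e_k}(I_2)\}+Y_b(I_3).$$

Lemma 8.2(i) with $\alpha-\zeta<p<\alpha$ gives $Y_b(I_1)+Y_b(I_3)=t-n\theta_b+o(x)$ in probability. Hence $Y_b(I)>t+x$ with conditional probability tending to $1$. So (8.1) is at least $x^{-\alpha\mu_b-\zeta+o(1)}$. Let $\zeta\downarrow0$.

(Upper bound on the tail.) Fix $0<p<\hat\mu$. We prove that $\mathbb P\{W>x\}=O(x^{-p})$ uniformly in a finite initial time, writing $W$ for the corresponding wait. For large $x$, the event $\{W>x\}$ is covered by the events

$$E_t=\{W>x,\ t/2\le L<t\},\qquad t=2^jx,\quad j\ge0.$$

By Lemma 7.1, outside an event of probability $O(t^{-p})$, the event $E_t$ implies that $B(t)\ge b$ for some $b\in\mathcal M$. If $\ell_b>1$ or $B(t)\ne b$, then $B(t)$ dominates an element of $\mathcal B$, by Lemma 8.1. This has probability $O(t^{-p})$ by (7.1). These terms sum to $O(x^{-p})$.

It remains to treat $B(t)=b$ with $\ell_b=1$. By (7.1) we may assume that $\mu_b<\infty$, and the probability of $B(t)=b$ is at most $t^{-\mu_b+o(1)}$. Take $\zeta>0$ small. The values $t>x^{\alpha-\zeta}$ contribute $O(x^{-p})$ in total. So let $t\le x^{\alpha-\zeta}$, and put

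$$h=x^{1-\zeta/2},\qquad y=x^{1-\zeta/4}.$$

Let $J$ be the list of jobs arriving in $(-4t,0)$ that are not $t$-big. Consider three conditions:

(a) No duration in $J$ exceeds $h$.

(b) For all $v\le4t$, at most $\lambda(v+y)$ jobs of $J$ arrive in $(-v,0)$.

(c) Every block $I$ of $J$ satisfies $Z^h_b(I)\le|I|/\lambda+2y$.

The list $J$ is independent of $B(t)$. Up to a factor $2$, we may estimate its probabilities under the unrestricted input. Condition (a) fails with probability at most $t\,h^{-\alpha_*+o(1)}$. Conditions (b) and (c) fail with probability smaller than every power of $1/x$. For (b) this is a Poisson tail bound. For (c), apply Lemma 8.2(ii) to $O(t^2)$ blocks, using $t\,\mathbb E(\sigma\wedge h)^2\le x^{2-\zeta+o(1)}$.

We claim that, for large $x$, the event $E_t$ cannot occur if $B(t)=b$ and (a)–(c) hold. On $E_t$, the time $t_0$ of Section 6.2 lies in $(-t,0]$. The schedule in rounds, and hence FCFS, has two properties.

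- Every job that arrives by $t_0-H$ starts before $t_0$.
- Every job that arrives at a time $-s\le-4t$ and is not $t$-big finishes by $t_0$.

For the second property, note that at least $(s-t)/H-2$ complete rounds separate the start of the job from $t_0$. Their total length is at least $3s/8-H$, which exceeds $\varepsilon(t+s)$.

Let $j$ be the last job, up to and including the tagged one, that arrives after the FCFS start of its predecessor. The first job counts as such a job. Put $t_1=\max(t_0,T_j)$, and consider the jobs not started before $t_1$. They all arrive after $t_1-H$. Each arrives by $t_1$ or by the start of its predecessor. As in Lemma 4.2(ii), we may regard them as present at time $t_1$.

At time $t_1+h$, the only earlier jobs still in service are big. The big jobs divide the remaining untagged jobs into at most $|b|+1$ blocks of $J$. From time $t_1+h$, serve these blocks one after another in the reduced system $\mathcal C_b$. Start each big job, and finally the tagged job, when the preceding block is completed. This is an ordered schedule, since all big jobs together have configuration $b$. Lemma 4.1 and conditions (a)–(c) give

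$$W\le t_1+h+(H-t_1+y)+2(|b|+1)y<x,$$

which proves the claim.

Consequently,

$$\mathbb P\{E_t,\ B(t)=b\}\le t^{1-\mu_b}x^{-\alpha_*+\alpha_*\zeta/2+o(1)}.$$

For $x\le t\le x^\alpha$,

$$t^{1-\mu_b}x^{-\alpha_*}\le\max\big\{x^{-(\mu_b+\alpha_*-1)},\ x^{-\alpha\mu_b}\big\}\le x^{-\hat\mu}.$$

The last inequality holds because $b+e_k\in\mathcal B$ for every $k$, by Lemma 8.1. There are $O(\log x)$ values of $t$ in this range. Their total contribution is therefore $O(x^{-p})$ when $\zeta$ is small enough. $\square$

**9. Concluding remarks.** Outside finitely many arrival rates, the delay moments of a nonpreemptive queue with packing constraints are determined by the configurations that overload the remaining capacity. FCFS and the best blind policy differ only in which configurations these are.

At the critical rates our results are less complete. Theorem 3.4 gives the FCFS tail index for regularly varying durations, and so decides every moment except the one of order $\hat\mu$. We have not obtained a criterion for arbitrary distributions at these rates, or a policy that is optimal there. We have also not determined the best tail constant over blind policies. Finally, the independence of the colors in Section 6 uses Poisson arrivals, so renewal arrivals would need an additional argument.
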